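\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cnt}{C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ul}{\underline}

\title{On universal sofic groups and sentences with three quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

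\begin{document}

\begin{abstract}
We show that $2^{\aleph_0}$ universal sofic groups can be told apart by sentences $\exists x\,\exists y\,\forall z\,\varphi$ in the language of groups, and we determine all quantifier prefixes for which this is possible. This answers a question of Alekseev and Thom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Elek and Szab\'o \cite{ES05}, a countable group is sofic in the sense of Gromov \cite{Gro99} and Weiss \cite{Wei00} precisely when it embeds into the metric ultraproduct $\Sym(\U)=\prod^{\rm met}_{\U}(\Sym(n),d_n)$. Here $d_n$ is the normalized Hamming metric and $\U$ is any non-principal ultrafilter on $\N$. One would like to know how much of $\U$ these \emph{universal sofic groups} remember. Thomas \cite{Tho10} found $2^{2^{\aleph_0}}$ isomorphism types when the continuum hypothesis fails, and Alekseev and Thom \cite{AT24} found $2^{\aleph_0}$ in ZFC. Their ultrafilters are supported on the degrees $(p^4-1)!/2$ with $p$ prime and give different theories in continuous logic. They asked for the lowest complexity of a sentence that separates two sequences of symmetric groups. One block of quantifiers does not suffice, see \cite[Exercise II.7.1]{CL15}. Non-convergence has since been transferred to tracial matrix algebras \cite{AT26b}, and for these algebras Ando and Goldbring \cite{AG26} independently found a divergent sentence with three alternating blocks. We know of no upper bound in the literature for symmetric groups.

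Our main result is the following strengthening of \cite[Theorem 1.1]{AT24}.

\begin{theorem}\label{thm:main}
Let $D\subseteq\N$ be an infinite computably enumerable set. There is a family of $2^{\aleph_0}$ non-principal ultrafilters supported on $D$ such that for any two distinct members $\U,\mathcal V$, some sentence
\[
\exists x\,\exists y\,\forall z\ \varphi(x,y,z),\qquad\varphi\text{ quantifier-free},
\]
in the language of groups holds in $\Sym(\U)$ and fails in $\Sym(\mathcal V)$. The same family has this property for sentences $\forall x\,\exists y\,\forall z\ \varphi(x,y,z)$.
\end{theorem}

Thus the metric is not needed, and the degrees may be confined to the primes, the factorials, or any other effectively listed set. The number of groups cannot be increased, as there are only countably many sentences. The hypothesis on $D$ cannot be dropped, see Remark \ref{rem:ce}.

The complexity is optimal as well. A \emph{prefix} is a word in the letters $\exists$ and $\forall$, each letter binding one variable. In continuous logic we read $\exists$ as $\inf$ and $\forall$ as $\sup$.

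\begin{theorem}\label{thm:prefix}
Let $Q_1\cdots Q_k$ be a prefix. The following hold both in the language of groups and in the continuous logic of metric groups.
\begin{enumerate}[$(i)$]
\item If $Q_2=\dots=Q_k$, then all universal sofic groups agree on all sentences with this prefix. They also agree on all sentences written with only two variables.
\item Otherwise, the groups of Theorem \ref{thm:main} are pairwise distinguished by sentences with this prefix.
\end{enumerate}
\end{theorem}

This answers the question from \cite{AT24}: the simplest sentences whose values on $(\Sym(n),d_n)$ fail to converge have three quantifiers and one alternation. Behind Theorem \ref{thm:main} is the fact that such sentences already express a great deal. For a sequence $X=(X_n)_n$ of finite sets with $\lim_\U|X_n|=\infty$, put $\Sym(X)=\prod^{\rm met}_\U\Sym(X_n)$. This group does not notice a change of $o(|X_n|)$ in the degrees, so some tolerance in the next statement is unavoidable.

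\begin{theorem}\label{thm:np}
Let $L\subseteq\N$ be in {\rm NP}, with integers written in binary, and let $\eps>0$. There is a sentence $\Phi$ with prefix $\exists\exists\forall$ in the language of groups such that for all $X$ and $\U$:
\begin{enumerate}[$(i)$]
\item if $|X_n|\in L$ for $\U$-almost all $n$, then $\Phi$ holds in $\Sym(X)$;
\item if $\Phi$ holds in $\Sym(X)$, then there are $l_n\in L$ with $\lim_\U\big|l_n/|X_n|-1\big|\leq\eps$.
\end{enumerate}
\end{theorem}

From \cite{AT24} we take the idea of recovering the degree from the left-right action of a finite quotient of a Kazhdan group. It rests on the work of Kun \cite{Kun16} and Kun--Thom \cite{KT19}, and on a stability theorem of Becker and Chapman \cite{BC23}. We also use a two-generator embedding trick of Neumann--Neumann \cite{NN59} and Hall \cite{Hal74}, the normal subgroup structure of $\SL_\nu(\F_2[t])$, and Fagin's theorem \cite{Fag74}. Reading a ring off the root subgroups of a linear group is a classical idea of Mal'cev; De Bondt and Thom \cite{DT26} use it inside universal sofic groups to study their automorphisms.

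The argument runs as follows. Two commuting ergodic actions of a Kazhdan group make the sets $X_n$ into finite groups, and the ultraproduct of these groups is a centralizer. We take them to be $\SL_\nu(\F_2[t]/(t^k))$. Further permutations encode multilinear maps on a root subgroup, which can be evaluated by iterated commutators, much as one decodes a Reed--Muller code. This gives existential second-order quantification over a set of size $k$, which is proportional to $\log|X_n|$. Apart from ergodicity, the resulting statement has the form $\exists\cdots\exists\,\forall\cdots\forall$. The main new step is to compress every such statement, ergodicity included, into three variables. To do so, we show that a single universal quantifier can force a finite symmetric group to permute disjoint blocks, in which tuples can then be stored.

\section{Metric ultraproducts}

\subsection{Universal sofic groups and ergodicity}

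We call all the groups $\Sym(X)$ universal sofic groups and write $d$ for their metrics. Limits, the symbol $o(\cdot)$ and the words ``almost all $n$'' refer to $\U$. We write $[g,h]=ghg^{-1}h^{-1}$, and $\Cnt(\cdot)$ for centralizers.

A \emph{subset} $E$ of $X$ is a sequence of subsets $E_n\subseteq X_n$, taken up to changes of $o(|X_n|)$ points. Its measure is $\mu(E)=\lim|E_n|/|X_n|$. The group $\Sym(X)$ acts on subsets, and each of its elements has a support and a fixed set. If $\mu(E)>0$, then the elements supported in $E$ form the universal sofic group $\Sym(E)$. A tuple in $\Sym(X)$, or a homomorphism to $\Sym(X)$, is \emph{ergodic} if every invariant subset has measure $0$ or $1$. The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[$(i)$]
\item Every element of $\Sym(X)$ is a commutator.
\item If $d(1,g^i)=d(1,h^i)$ for all $i$, then $g$ and $h$ are conjugate.
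\item Every homomorphism from a finite group to $\Sym(X)$ is induced by actions on the sets $X_n$.
\item Let $g_1,\dots,g_r$ be ergodic. Suppose that each $X_n$ is partitioned so that representatives of the $g_j$ move only $o(|X_n|)$ points out of their classes. Then one class contains all but $o(|X_n|)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Even permutations are commutators \cite{Ore51}, which gives (i). For (ii), the given numbers determine the proportion of points on cycles of each finite length, and \cite[Proposition 2.3]{ES05} applies. For (iii), choose representatives, with $1$ represented by the identity. The points at which they obey the multiplication table form an invariant set of proportion tending to $1$, and we let the group act trivially elsewhere. If (iv) failed, some union of classes would be an invariant subset of measure strictly between $0$ and $1$.
\end{proof}

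\subsection{Uniform almost homomorphisms}

We need the following stability result.

\begin{theorem}[Becker--Chapman, {\cite[Theorem 1.2]{BC23}}]\label{thm:bc}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $G$ be a finite group and let $\sigma\colon G\to\Sym(n)$ satisfy $d_n(\sigma(gh),\sigma(g)\sigma(h))\leq\delta$ for all $g,h\in G$. Then $G$ acts on a set obtained by adding at most $\eps n$ points, in such a way that each $g$ acts within distance $\eps$ of the trivial extension of $\sigma(g)$.
\end{theorem}

\section{Consequences of property (T)}

The results of this section are known or are variants of known results. We prove them in the form that we need.

\subsection{A Kazhdan group and its finite quotients}

Let $e_{ij}(a)$ denote the elementary matrices, so that $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ for distinct $i,j,l$. Put $A_k=\F_2[t]/(t^k)$ and
\[
N(\nu,k)=|\SL_\nu(A_k)|=2^{(\nu^2-1)(k-1)}\,|\SL_\nu(\F_2)|.
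\]

\begin{theorem}\label{thm:sl}
Let $\nu\geq4$ and $\Gamma=\SL_\nu(\F_2[t])$. Then $\Gamma$ is finitely presented \cite{RS76} and has property {\rm(T)} \cite[Theorem 1.1]{EJ10}. For each normal subgroup $\Delta$ of $\Gamma$ there is an ideal $I$ such that $\Delta$ contains the kernel of reduction modulo $I$ and consists of matrices that are scalar modulo $I$ \cite{Bas64,BMS67}.
\end{theorem}

\begin{lemma}\label{lem:sl}
Let $\nu\geq5$ be odd.
\begin{enumerate}[$(i)$]
\item If a normal subgroup $\Delta$ of $\Gamma$ contains $e_{12}(t^k)$ but not $e_{12}(t^{k-1})$, then $\Delta$ is the kernel of $\Gamma\to\SL_\nu(A_k)$.
\item The centralizer in $\SL_\nu(A_k)$ of the $e_{ij}(1)$ with $i\neq2$ and $j\neq1$ is $e_{12}(A_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The units of $A_k$ form a $2$-group, so the identity is the only scalar matrix in $\SL_\nu(A_k)$. In (i), the ideal of Theorem \ref{thm:sl} is $\{a\mid e_{12}(a)\in\Delta\}=(t^k)$, and the claim follows. A matrix $g$ commutes with $e_{ij}(1)$ exactly when $g_{ii}=g_{jj}$ and its $i$-th column and $j$-th row vanish off the diagonal. So the centralizer in (ii) consists of scalar multiples of elements of $e_{12}(A_k)$, and the scalar must be $1$.
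\end{proof}

\subsection{Centralizers of ergodic actions}

Let $\Gamma$ be a Kazhdan group with finite generating set $\Sigma$, let $\rho\colon\Gamma\to\Sym(X)$ be ergodic, and put $C=\Cnt(\rho(\Gamma))$. The fixed set of an element of $C$ is invariant under $\rho$. Hence distinct elements of $C$ have distance $1$. Choose representatives $\rho_n(s)$ for $s\in\Sigma$, put
\[
\delta(g)=\max_{s\in\Sigma}d(g\rho(s),\rho(s)g),
\]
and define $\delta_n$ on $\Sym(X_n)$ in the same way. The next two lemmas follow the rounding argument and the cluster construction of \cite{Kun16,KT19}; see also \cite{AT24,AT26a}.

\begin{lemma}\label{lem:gap}
There is $\kappa>0$ such that $d(g,C)\leq\kappa\,\delta(g)$ for all $g\in\Sym(X)$.
\end{lemma}

\begin{proof}
Identify a permutation with the indicator function of its graph, and give functions on $X_n\times X_n$ the norm $\|f\|^2=|X_n|^{-1}\sum|f(p,q)|^2$. Then $\Sym(X)$ lies in the ultraproduct of these Hilbert spaces, and $\|g-h\|^2=2d(g,h)$. Conjugation by $\rho(\Gamma)$ is a unitary representation on the closed span of $\Sym(X)$. Let $f$ be the projection of $g$ onto the invariant vectors. Property (T) gives $\|g-f\|^2\leq\kappa_0\delta(g)$, with $\kappa_0$ independent of $g$. We show that $d(g,C)\leq16\|g-f\|^2$, and may assume that the right side is less than $1$.

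Since $f$ lies in the closed convex hull of the orbit of $g$, a diagonal argument gives doubly stochastic representatives $f_n$. They satisfy $\|sf_n-f_n\|\to0$ for $s\in\Sigma$, where $s$ acts diagonally on $X_n\times X_n$ through $\rho_n(s)$. For $\gamma\geq1/2$, the set $Y_n(\gamma)=\{f_n>\gamma\}$ is the graph of a partial injection. By the Cauchy--Schwarz inequality,
\[
\int_{1/2}^{3/4}|Y_n(\gamma)\triangle sY_n(\gamma)|\,d\gamma
\leq\sum_{Y_n(1/2)\cup sY_n(1/2)}|f_n-sf_n|
\leq\sqrt2\,|X_n|\,\|f_n-sf_n\|.
\]
So we can choose $\gamma_n\in[1/2,3/4]$ such that $Y_n=Y_n(\gamma_n)$ satisfies $|Y_n\triangle sY_n|=o(|X_n|)$ for all $s\in\Sigma$. At most $16\|g_n-f_n\|^2|X_n|$ points of the graph of $g_n$ lie outside $Y_n$. The domains of the $Y_n$ therefore form an invariant subset of positive measure, and hence of measure $1$. Extending the $Y_n$ to permutations gives $h\in C$ with $d(g,h)\leq16\|g-f\|^2$.
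\end{proof}

\begin{lemma}\label{lem:internal}
After adding $o(|X_n|)$ points to $X_n$, there are finite groups $G_n$ acting on $X_n$ such that the induced map $\prod^{\rm alg}_\U G_n\to\Sym(X)$ is an isomorphism onto $C$.
\end{lemma}

\begin{proof}
For each $g\in\Sym(X_n)$ with $\delta_n(g)\leq1/(8\kappa)$, choose a minimizer of $\delta_n$ in the ball of radius $1/4$ about $g$. Let $B_n$ be the set of chosen permutations. By Lemma \ref{lem:gap}, every sequence in $\prod_nB_n$ represents an element of $C$. Since distinct elements of $C$ have distance $1$, every element of $C$ is represented in this way. For the same reason, both statements remain true for a maximal subset $G_n\subseteq B_n$ with mutual distances at least $1/2$. Thus the ultraproduct of the sets $G_n$ maps bijectively onto $C$.

For $g,h\in G_n$, let $g*h$ be an element of $G_n$ nearest to $gh$. As $C$ is a group, $d(g_n*h_n,g_nh_n)\to0$ for all sequences $g_n,h_n\in G_n$. Our bijection is therefore multiplicative, and almost all $(G_n,*)$ are groups by \L o\'s's theorem. Taking the worst pair for each $n$ shows that the inclusions $G_n\to\Sym(X_n)$ have uniform multiplicative defect tending to $0$. Now apply Theorem \ref{thm:bc}.
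\end{proof}

\subsection{Commuting ergodic actions}

The following is a version of the left-right argument in \cite[Section 5]{AT24}; compare \cite{AT26a}.

\begin{proposition}\label{prp:leftright}
Let $\Gamma$ be a finitely presented Kazhdan group.
\begin{enumerate}[$(i)$]
\item Let $q_n\colon\Gamma\to G_n$ be finite quotients with $|G_n|\to\infty$, and put $X_n=G_n$. Then left and right translations define commuting ergodic homomorphisms $\lambda,\rho\colon\Gamma\to\Sym(X)$, and $\Cnt(\rho(\Gamma))$ is $\prod^{\rm alg}_\U G_n$, acting by left translations.
\item Let $\lambda,\rho\colon\Gamma\to\Sym(X)$ be commuting ergodic homomorphisms. After changing $X_n$ by $o(|X_n|)$ points, there are finite quotients $q_n\colon\Gamma\to G_n$ and identifications $X_n=G_n$ such that $\Cnt(\rho(\Gamma))$ is $\prod^{\rm alg}_\U G_n$, acting by left translations, and $\lambda=[q_n]_n$.
\end{enumerate}
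\end{proposition}

\begin{proof}
(i) The Cayley graphs of the $G_n$ are expanders \cite{Mar73}, which gives ergodicity. If $g$ commutes with $\rho(\Gamma)$, apply Lemma \ref{lem:basic}(iv) to the level sets of $p\mapsto g_n(p)p^{-1}$.

(ii) Take $G_n$ from Lemma \ref{lem:internal}. Since $\lambda(\Gamma)\leq C$ and $\Gamma$ is finitely presented, $\lambda$ is induced by homomorphisms $q_n\colon\Gamma\to G_n$. By Lemma \ref{lem:basic}(iv), one orbit of $q_n(\Gamma)$ contains all but $o(|X_n|)$ points. Replace $X_n$ by the $G_n$-orbit containing it. The action of $G_n$ is now transitive. It is faithful for almost all $n$, because $\prod^{\rm alg}_\U G_n\to C$ is injective.

For $s\in\Sigma$ we have $\max_{g\in G_n}d(g\rho_n(s)g^{-1},\rho_n(s))\to0$. The average $f_n$ of these conjugates is thus a $G_n$-invariant doubly stochastic matrix with $\|f_n-\rho_n(s)\|\to0$. So $\{f_n>1/2\}$ is the graph of a $G_n$-equivariant partial injection that agrees with $\rho_n(s)$ at all but $o(|X_n|)$ points. By transitivity it is a permutation. Hence the generators of $\rho(\Gamma)$ have representatives in the centralizer $Z_n$ of $G_n$ in $\Sym(X_n)$.

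By Lemma \ref{lem:basic}(iv), $Z_n$ has an orbit containing more than half of $X_n$. It acts freely, so all its orbits have the same size, and it is transitive. This forces $G_n$ to act freely, so we may identify $X_n$ with $G_n$. Finally, $q_n(\Gamma)$ has an orbit of size greater than $|G_n|/2$, so $q_n$ is onto.
\end{proof}

\section{The first order theory of universal sofic groups}

\subsection{Characterizing standard actions}

\begin{definition}
A homomorphism $\Sym(M)\to\Sym(X)$ is \emph{standard} if it is induced by actions all of whose non-trivial orbits are copies of $\{1,\dots,M\}$. We then write $X=(E\times\{1,\dots,M\})\sqcup X^0$, where the action on $X^0$ is trivial. We call $E$ the \emph{base} and put $E^i=E\times\{i\}$.
\end{definition}

We use the same notation for an element of $\Sym(M)$ and its image.

\begin{lemma}\label{lem:three}
Consider a homomorphism $\Sym(3)\to\Sym(X)$, and put $\sigma=(1\,2\,3)$ and $\tau=(1\,2)$.
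\begin{enumerate}[$(i)$]
\item It is standard if and only if $[z,\tau]^3=1$ for every $z$ that commutes with $\sigma$.
\item Suppose that it is standard with base $E$ and $\mu(E)>0$. Let $b_1,\dots,b_r\in\Sym(E)$ act on the first coordinate of $E\times\{1,2,3\}$ and trivially on $X^0$. Then $b_1,\dots,b_r$ is ergodic on $E$ if and only if every solution $z$ of
\[
[z,\sigma]=z^3=(z\tau)^2=[z,b_1]=\dots=[z,b_r]=1
\]
lies in $\{1,\sigma,\sigma^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the homomorphism is standard, and identify $\{1,2,3\}$ with $\Z/3\Z$. Then $\sigma(p,i)=(p,i+1)$ and $\tau(p,i)=(p,-i)$. An element $z\in\Cnt(\sigma)$ acts on $X^0$ by some $h$, and elsewhere by
\[
(p,i)\mapsto(gp,i+f(p)),\qquad g\in\Sym(E),\quad f\colon E\to\Z/3\Z.
\]
The map $z\mapsto(g,h)$ is a homomorphism whose kernel has exponent dividing $3$. Conjugation by $\tau$ replaces $f$ by $-f$ and leaves $(g,h)$ unchanged. Hence $[z,\tau]$ lies in the kernel, and $[z,\tau]^3=1$.

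If moreover $z^3=(z\tau)^2=1$, then $(g,h)$ has trivial cube and trivial square, so it is trivial. Conversely, all $z$ in the kernel satisfy these two equations. Such a $z$ commutes with the $b_j$ exactly when $f$ is invariant under them, and it is a power of $\sigma$ exactly when $f$ is constant. This proves (ii).

Now suppose that the homomorphism is not standard, and lift it by Lemma \ref{lem:basic}(iii). A positive proportion of the points lie in orbits of size $2$ or $6$. Each such orbit has the form $O\sqcup\tau O$, where $O$ is an orbit of $\langle\sigma\rangle$. Group all but at most two of them into pairs $O\sqcup\tau O$, $O'\sqcup\tau O'$ of equal size. In each pair, let $z$ exchange $O$ and $O'$ equivariantly for $\sigma$, and let $z$ fix all other points. Then $z$ commutes with $\sigma$, and $[z,\tau]$ exchanges $O$ with $O'$ and $\tau O$ with $\tau O'$. So $[z,\tau]$ has order $2$.
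\end{proof}

\begin{lemma}\label{lem:standard}
Consider a homomorphism $\Sym(M)\to\Sym(X)$ with $M\geq6$.
\begin{enumerate}[$(i)$]
\item It is standard if and only if its restrictions to the two copies
\[
\langle(1\,2\,3),(1\,2)\rangle\quad\text{and}\quad\langle(1\,2\,3)(4\,5\,6),(1\,2)(4\,5)\rangle
\]
of $\Sym(3)$ are standard.
\item If it is standard with base $E$, then it extends to $\Sym(M+1)$ if and only if $\mu(E)\leq1/(M+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity is clear. For sufficiency, lift the homomorphism. All but $o(|X_n|)$ points have orbits of size $1$ or $3$ under every conjugate of the two subgroups. The stabilizer $\Delta$ of such a point contains an involution from each of these conjugates. Write $i\sim j$ if $i=j$ or $(i\,j)\in\Delta$. This is an equivalence relation. Among any three indices two are equivalent, so there are at most two classes.

Suppose that there are two classes, each with at least two elements. Then there are two disjoint triples that meet both classes. After relabelling we have $1\sim2\not\sim3$ and $4\not\sim5\sim6$. Now $(1\,2)(4\,5)\in\Delta$ would give $4\sim5$, and $(2\,3)(5\,6)\in\Delta$ would give $2\sim3$. If $(1\,3)(4\,6)\in\Delta$, then conjugating $(1\,2)$ by it again gives $2\sim3$. So $\Delta$ contains no involution from a conjugate of the second subgroup, a contradiction.

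Thus some class has at least $M-1$ elements, and $\Delta$ is either $\Sym(M)$ or the stabilizer of an index.

(ii) An extension is standard by (i). Its base has measure $\mu(E)$, which is half the measure of the support of a transposition. This gives the inequality. Conversely, the inequality leaves room for one more copy of $E$ inside $X^0$.
\end{proof}

\subsection{Reduction to three quantifiers}

The first step is an adaptation of the embedding trick of \cite{NN59,Hal74}.

\begin{lemma}\label{lem:words}
For every $m$ there are words $w_1,\dots,w_m$ in two letters with the following property. Let $x\in\Sym(X)$, and let $E$ be a subset of positive measure whose translates $x^iE$, $0\leq i<4^{m+3}$, are pairwise disjoint. For any $a_1,\dots,a_m$ supported in $W=E\cup xE\cup\dots\cup x^8E$, there is $y\in\Sym(X)$ with $w_j(x,y)=a_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $p_i=9\cdot2^i$ and $y_i=x^{-p_i}yx^{p_i}$ for $1\leq i\leq2m$, and let $w_j=[y_{2j-1},y_{2j}]$. Given the $a_j$, write $a_j=[g_{2j-1},g_{2j}]$ with $g_i\in\Sym(W)$, and take $y=\prod_lx^{p_l}g_lx^{-p_l}$. Then $y_i$ acts as $g_i$ on $W$, and the rest of its support lies in the sets $x^{p_l-p_i}W$ with $l\neq i$. As $(l,i)$ ranges over pairs with $l\neq i$, the numbers $p_l-p_i$ are distinct non-zero multiples of $9$ of absolute value less than $9\cdot4^m$. The corresponding translates of $W$ are therefore disjoint from each other and from $W$. Hence $[y_i,y_j]=[g_i,g_j]$ for $i\neq j$.
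\end{proof}

\begin{definition}
A \emph{condition of length $r$} consists of a quantifier-free formula $\psi(a_1,\dots,a_r,u_1,\dots,u_r)$ in the language of groups and a list of subtuples of $\bar a$. A universal sofic group \emph{satisfies} the condition if it contains a tuple $\bar a$ for which $\forall\bar u\,\psi(\bar a,\bar u)$ holds and the listed subtuples are ergodic.
\end{definition}

\begin{proposition}\label{prp:reduction}
Fix a condition of length $r$ and an integer $M\geq4^{2r+4}$. There is a quantifier-free formula $\varphi(x,y,z)$ such that the following hold in every $\Sym(X)$.
\begin{enumerate}[$(i)$]
\item If $\exists x\,\exists y\,\forall z\,\varphi$ holds, then there is a subset $E$ with $0<\mu(E)\leq1/M$ such that $\Sym(E)$ satisfies the condition.
\item If $\mu(E)>0$, the sets $E,xE,\dots,x^{M-1}E$ are pairwise disjoint, and $\Sym(E)$ satisfies the condition, then $\exists y\,\forall z\,\varphi(x,y,z)$ holds.
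\end{enumerate}
There is also a quantifier-free formula $\varphi^+$ for which $(i)$ and $(ii)$ hold with $\mu(E)>1/(M+1)$ in place of $\mu(E)>0$.
\end{proposition}

\begin{proof}
We first locate $\Sym(E)$ inside $\Sym(X)$, given a standard homomorphism from $\Sym(M)$ with base $E$ of positive measure. Let
\[
H=\Cnt\big(\Sym\{1,2,3\}\times\Sym\{4,5,6\}\times\Sym\{7,8,9\}\big).
\]
An element of $H$ preserves each of $E^1,\dots,E^9$, since these sets are intersections of supports of transpositions that it centralizes. It therefore has the form $(g_1,g_2,g_3;h)$. Here $g_j\in\Sym(E)$ acts diagonally on $E^{3j-2}\cup E^{3j-1}\cup E^{3j}$, and $h$ acts on the complement of these nine sets. Let $K\cong\Sym(E)$ consist of the elements $(g,1,1;1)$.

Put $\beta=(1\,4)(2\,5)(3\,6)$ and $\beta'=(1\,7)(2\,8)(3\,9)$. For $v=(g_1,g_2,g_3;h)$ and $v'=(g_1',g_2',g_3';h')$ in $H$ we have
\[
[v,\beta]=(g_1g_2^{-1},g_2g_1^{-1},1;1),\qquad
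[v',\beta']=(g_1'g_3'^{-1},1,g_3'g_1'^{-1};1).
\]
So the word $\pi(v,v')=[[v,\beta],[v',\beta']]$ maps $H\times H$ into $K$. On $K\times K$ it is the commutator map, which is onto $K$ by Lemma \ref{lem:basic}(i).

Now take $2r+1$ words $w_0,\dots,w_{2r}$ from Lemma \ref{lem:words}, and put
\[
\theta_i=x^{i-1}w_0(x,y)x^{1-i}\quad(1\leq i<M),\qquad v_j=w_j(x,y)\quad(1\leq j\leq2r).
\]
Express the elements of $\Sym(M)$ as fixed words in the $\theta_i$, with $\theta_i$ standing for $(i\ i{+}1)$. Membership in $H$ then becomes a system of equations. With $\zeta=(1\,2\cdots M)$, put
\[
v_j'=w_j(\zeta,z),\qquad a_j=\pi(v_{2j-1},v_{2j}),\qquad u_j=\pi(v'_{2j-1},v'_{2j}).
\]
Let $\varphi$ be the conjunction of the following statements.
\begin{enumerate}
\item The $\theta_i$ satisfy the Coxeter relations of $\Sym(M)$, and $\theta_1\neq1$.
\item The element $z$ passes the test of Lemma \ref{lem:three}(i) for both subgroups in Lemma \ref{lem:standard}(i).
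\item All $v_j$ lie in $H$.
\item If all $v_j'$ lie in $H$, then $\psi(\bar a,\bar u)$ holds.
\item For each listed subtuple of $\bar a$, the element $z$ passes the test of Lemma \ref{lem:three}(ii) for $\Sym\{1,2,3\}$.
\end{enumerate}

The validity of (1) and (2) for all $z$ means that the $\theta_i$ define a standard homomorphism whose base $E$ has positive measure. Assume this and (3), so that $\bar a\in K^r$. Whenever all $v'_j$ lie in $H$, we have $\bar u\in K^r$. Every tuple in $K^r$ occurs in this way, by Lemma \ref{lem:words} applied to $\zeta$ and $E^1$. Thus (4) holds for all $z$ exactly when $\forall\bar u\,\psi(\bar a,\bar u)$ holds in $K$. Likewise, (5) holds for all $z$ exactly when the listed subtuples are ergodic on $E$. This proves (i).

For (ii), identify $x^{i-1}E$ with $E^i$ by means of $x^{i-1}$. Let $\theta$ act as $x$ on $E$, as $x^{-1}$ on $xE$, and trivially elsewhere. Its conjugates $x^{i-1}\theta x^{1-i}$ with $1\leq i<M$ define a standard homomorphism with base $E$. Choose $v_j\in K$ such that the resulting tuple $\bar a$ witnesses the condition. The elements $\theta,v_1,\dots,v_{2r}$ are supported in $E\cup\dots\cup x^8E$, so Lemma \ref{lem:words} provides $y$.

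To obtain $\varphi^+$, add the statement that $\theta_1,\dots,\theta_{M-1},z$ do not satisfy the Coxeter relations of $\Sym(M+1)$. By Lemma \ref{lem:standard}(ii), it holds for all $z$ exactly when $\mu(E)>1/(M+1)$.
\end{proof}

\subsection{Encoding computations}

\begin{proposition}\label{prp:encode}
Let $\mathcal T$ be a set of triples $(k,\nu,M)$ with $\nu,M<k$ that is in {\rm NP} when the entries are written in unary. There are $\nu\geq5$ and $r$ such that for every $M$ there is a condition of length $r$ with the following property. A group $\Sym(X)$ satisfies it if and only if there are integers $k_n$ with
\[
(k_n,\nu,M)\in\mathcal T\ \text{ for almost all }n\qquad\text{and}\qquad\lim N(\nu,k_n)/|X_n|=1.
\]
\end{proposition}

\begin{proof}
Regard a triple as the structure $\{0,\dots,k-1\}$ with the successor relation and two constants $\nu$ and $M$. By Fagin's theorem \cite{Fag74}, every isomorphism-closed NP class of finite structures is defined by an existential second-order sentence. We Skolemize, and replace each quantified relation by an equation between two functions. This gives function symbols $f_1,\dots,f_m$ and a universal sentence $\chi$ such that, for $k\geq2$, a triple lies in $\mathcal T$ exactly when the structure has an expansion satisfying $\chi$. Add a binary symbol $\mon$ and a unary symbol $\pred$. We may assume that all arities lie between $1$ and some $c$. Fix an odd $\nu\geq\max\{5,c+2\}$, and put $\Gamma=\SL_\nu(\F_2[t])$.

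\smallskip\noindent\emph{The condition.}
Its existential variables are the images of a finite generating set of $\Gamma$ under two maps $\lambda$ and $\rho$, together with an element $\alpha_f$ for each function symbol $f$. Write $\ul a$ for a word representing $\lambda(e_{12}(a))$. In particular, $\ul0$ is the identity. Let $R$ be the centralizer of $\rho(\Gamma)$ and of the $\lambda(e_{ij}(1))$ with $i\neq2$ and $j\neq1$. Define words
\begin{align*}
T(u)&=[[u,\lambda(e_{23}(t))],\lambda(e_{32}(1))],\qquad u^{(j)}=[u,\lambda(e_{2j}(1))],\\
\hat f(u_1,\dots,u_l)&=[\cdots[[\alpha_f,u_1^{(3)}],u_2^{(4)}],\dots,u_l^{(l+2)}],
\end{align*}
where $l$ is the arity of $f$. Put
\[
P=\{u\in R\mid u\neq\ul0,\ \widehat{\mon}(u,u)=\ul0\}.
\]
We require the following.
\begin{enumerate}
\item The maps $\lambda$ and $\rho$ define commuting ergodic homomorphisms. This makes $T(\ul a)=\ul{ta}$.
\item Each $\hat f$ maps tuples from $R$ into $R$.
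\item We have $\ul1\in P$, and every $u\in P$ satisfies:
\begin{itemize}
\item $T(u)\neq\ul1$;
\item if $T(u)\neq\ul0$, then $T(u)\in P$ and $\widehat{\pred}(T(u))=u$;
\item if $u\neq\ul1$, then $\widehat{\pred}(u)\in P$ and $T(\widehat{\pred}(u))=u$.
\end{itemize}
\item The set $P$ is closed under $\hat f_1,\dots,\hat f_m$ and satisfies $\chi$. Here the successor relation is $v=T(u)$, and the constants are $\ul{t^\nu}$ and $\ul{t^M}$.
\end{enumerate}
Since $\Gamma$ is finitely presented and $R$ and $P$ have quantifier-free definitions, this is a condition. Its length does not depend on $M$, which enters only through the word $\ul{t^M}$.

\smallskip\noindent\emph{The condition implies that the $k_n$ exist.}
Apply Proposition \ref{prp:leftright}(ii). Then $R$ is the ultraproduct of the centralizers $R_n\leq G_n$ of the elements $q_n(e_{ij}(1))$ with $i\neq2$ and $j\neq1$. For $\bar u\in R_n^l$, evaluate the word $\hat f(\bar u)$ in $\Sym(G_n)$, using fixed representatives of the $\alpha_f$. Let $\hat f_{(n)}(\bar u)\in G_n$ give a left translation nearest to the result. By (2), the functions $\hat f_{(n)}$ induce $\hat f$ on $R^l$. By \L o\'s's theorem, (2)--(4) hold in $G_n$ with these functions for almost all $n$. Fix such an $n$, and let $P_n$ be the corresponding set.

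By (3), the elements $q_n(e_{12}(t^i))$, for $i=0,1,\dots$, stay in $P_n$ until one of them is trivial. Up to that point they are distinct, since applying $\pred$ to a repetition would lead to an element $u\in P_n$ with $T(u)=\ul1$. As $G_n$ is finite, there is a least $k=k_n$ with $q_n(e_{12}(t^k))=1$. By Lemma \ref{lem:sl}, $G_n=\SL_\nu(A_k)$ and $R_n=e_{12}(A_k)$. In particular $N(\nu,k_n)/|X_n|\to1$, so $k_n>\nu,M$ for almost all $n$.

Identify $R_n$ with $A_k$, so that $T$ is multiplication by $t$. If an element of $P_n$ were not a power of $t$, the last part of (3) could be applied to it $k$ times. It would then be divisible by $t^k$ and hence zero, which is excluded. So $P_n=\{1,t,\dots,t^{k-1}\}$, and (4) gives $(k,\nu,M)\in\mathcal T$.

\smallskip\noindent\emph{The existence of the $k_n$ implies the condition.}
We may take $X_n=\SL_\nu(A_k)$ with $k=k_n$, and $\lambda,\rho$ as in Proposition \ref{prp:leftright}(i). Then $R$ is the ultraproduct of the groups $e_{12}(A_k)$. Identify $i\in\{0,\dots,k-1\}$ with $t^i$, and choose functions $f_1,\dots,f_m$ satisfying $\chi$. Put $\pred(1)=0$ and $\pred(t^i)=t^{i-1}$ for $0<i<k$. Put $\mon(t^i,t^j)=t^{j-i}$ if $i<j$, and $\mon(t^i,t^j)=0$ otherwise. Extend all these functions $\F_2$-multilinearly to $A_k$.

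If $a\in A_k$ has lowest degree $i$ and highest degree $j>i$, then $t^{j-i}$ has coefficient $1$ in $\mon(a,a)$. So the non-zero solutions of $\mon(a,a)=0$ are exactly $1,t,\dots,t^{k-1}$. To obtain (2)--(4), it remains to choose permutations $\alpha_f$ of $X_n$ such that
\begin{equation}\label{eq:decode}
\hat f(e_{12}(a_1),\dots,e_{12}(a_l))=e_{12}(f(a_1,\dots,a_l))\qquad\text{for all }a_1,\dots,a_l\in A_k.
\end{equation}

The matrices $e_{12}(b)e_{13}(b_1)\cdots e_{1,l+2}(b_l)$ form a group isomorphic to $A_k^{l+1}$, which acts freely on $X_n$ by left translations. Identify each orbit equivariantly with $A_k^{l+1}$. For a function $h\colon A_k^l\to A_k$, let $s_h$ act on every orbit by
\[
(b,b_1,\dots,b_l)\mapsto(b+h(b_1,\dots,b_l),b_1,\dots,b_l).
\]
The element $e_{12}(a)^{(i+2)}=e_{1,i+2}(a)$ adds $a$ to $b_i$. Its commutator with $s_h$ is $[s_h,e_{1,i+2}(a)]=s_{h'}$, where
\[
h'(b_1,\dots,b_l)=h(b_1,\dots,b_l)-h(b_1,\dots,b_i-a,\dots,b_l).
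\]
If $h$ is additive in $b_i$, then $h'$ arises from $h$ by substituting $a$ for $b_i$. Take $\alpha_f=s_f$. After $l$ commutators we reach the constant function with value $f(a_1,\dots,a_l)$, which proves \eqref{eq:decode}.
\end{proof}

\section{Proofs of the main results}

\subsection{Types in metric ultraproducts}

A quantifier-free metric formula is a continuous $[0,1]$-valued function of finitely many terms $d(1,w(\bar x))$, where the $w$ are words. We use \L o\'s's theorem and the countable saturation of metric ultraproducts, see \cite{BBHU08}. The \emph{type} of a tuple $\bar g$ is the family $\tp(\bar g)=(d(1,w(\bar g)))_w$, indexed by all words. It determines the values at $\bar g$ of all quantifier-free formulas in both logics.

\begin{lemma}\label{lem:types}
Let $S$ and $S'$ be universal sofic groups, and let $\bar g$ be a finite tuple in $S$. Then some tuple $\bar g'$ in $S'$ has the same type. Its first entry can be any element with the type of $g_1$.
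\end{lemma}

\begin{proof}
Enumerate the words. For each $i$, choose a tuple of permutations of some finite degree $m_i$ that approximates the first $i$ coordinates of $\tp(\bar g)$ within $1/i$. If $S'=\Sym(X')$, choose $i(n)\to\infty$ so slowly that $m_{i(n)}=o(|X_n'|)$. Fill $X_n'$ with as many disjoint copies of the $i(n)$-th tuple as fit. This gives $\bar g'$, and the last claim follows from Lemma \ref{lem:basic}(ii).
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that a sentence in the language of groups with prefix $\exists\exists\forall$ or $\forall\exists\forall$ holds in a universal sofic group $S$ and fails in another one $S'$. Then some metric sentence with the same prefix has different values in $S$ and $S'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be quantifier-free. Suppose that $\exists\bar y\,\forall z\,\varphi(\bar x,\bar y,z)$ holds at $\bar a$ in $S$, with witness $\bar b$, and fails at $\bar a'$ in $S'$. By saturation, $\mathcal K=\{\tp(\bar a,\bar b,z)\mid z\in S\}$ is compact. Let $\psi_m(\bar x,\bar y,z)$ be the distance from $\tp(\bar x,\bar y,z)$ to $\mathcal K$, measured by the maximum over the first $m$ words. These are quantifier-free metric formulas that increase with $m$, and $\vartheta_m=\inf_{\bar y}\sup_z\psi_m$ vanishes at $\bar a$.

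If all $\vartheta_m$ vanished at $\bar a'$, saturation would give $\bar b'$ with $\tp(\bar a',\bar b',z)\in\mathcal K$ for all $z\in S'$. Then $\bar b'$ would be a witness in $S'$. Hence $\eta=\vartheta_m(\bar a')>0$ for some $m$. Taking $\bar x$ to be empty settles the prefix $\exists\exists\forall$.

For the prefix $\forall\exists\forall$, let $a'\in S'$ be a counterexample, and choose $a\in S$ of the same type. Obtain $m$ and $\eta$ as above, and put $\omega_l(x)=\max_{1\leq i\leq l}|d(1,x^i)-d(1,a^i)|$. There is $l$ such that $\vartheta_m(x)\leq\eta/2+l\,\omega_l(x)$ for all $x\in S$. Otherwise saturation would give $x$ with the type of $a$ and $\vartheta_m(x)\geq\eta/2$, which is impossible since $x$ would be conjugate to $a$. The sentence
\[
\sup_x\inf_y\sup_z\ \max\{0,\psi_m(x,y,z)-l\,\omega_l(x)\}
\]
is then at most $\eta/2$ in $S$ and at least $\eta$ in $S'$.
\end{proof}

\subsection{Recognizing the degree}

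\begin{proof}[Proof of Theorem \ref{thm:np}]
Let $\mathcal T$ consist of the triples $(k,\nu,M)$ with $2\leq\nu<k$ and $M<k$ for which $L$ meets the interval
\[
[(M-1)N(\nu,k),\ (M+2)N(\nu,k)].
\]
As $N(\nu,k)\leq2^{k^3}$, this set is in NP in unary notation. Take $\nu$ and $r$ from Proposition \ref{prp:encode}, and fix an integer $M_1\geq\max\{4^{2r+4},2/\eps\}$. For $M\geq M_1$, apply Proposition \ref{prp:reduction} to $M$ and the condition belonging to $M$, obtaining a formula $\varphi_M^+$. Let $\Phi$ be
\[
\exists x\,\exists y\,\forall z\ \bigvee_{M_1\leq M\leq2^{\nu^2}M_1}\big(x\text{ has order exactly }M\ \wedge\ \varphi_M^+(x,y,z)\big).
\]

Suppose that $|X_n|\in L$ for almost all $n$. Choose $k_n$ with
\[
M_1\leq|X_n|/N(\nu,k_n)<2^{\nu^2}M_1.
\]
Let $\beta$ be the limit of these ratios and $M=\lfloor\beta\rfloor$. Then $(k_n,\nu,M)\in\mathcal T$ for almost all $n$. Choose $E_n\subseteq X_n$ of size $\min\{N(\nu,k_n),\lfloor|X_n|/M\rfloor\}$. We have $|E_n|/N(\nu,k_n)\to1$, so $\Sym(E)$ satisfies the condition. Also $\mu(E)=1/\beta>1/(M+1)$. Let $x$ be an element of order $M$ that cyclically permutes $M$ disjoint copies of $E$. Proposition \ref{prp:reduction}(ii) shows that $\Phi$ holds.

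Conversely, suppose that $\Phi$ holds. The order of the witness $x$ selects one $M$, independently of $z$. Propositions \ref{prp:reduction}(i) and \ref{prp:encode} give $k_n$ with $(k_n,\nu,M)\in\mathcal T$ for almost all $n$ and
\[
\frac1{M+1}<\lim\frac{N(\nu,k_n)}{|X_n|}\leq\frac1M.
\]
So there are $l_n\in L$ such that $\lim l_n/|X_n|$ lies between $(M-1)/(M+1)$ and $(M+2)/M$. Both bounds are within $2/M\leq\eps$ of $1$.
\end{proof}

\begin{corollary}
Suppose that $\gamma=\lim|X_n|/|Y_n|$ is finite and positive. Then $\Sym(X)$ and $\Sym(Y)$ satisfy the same $\exists\exists\forall$-sentences if and only if $\gamma=1$.
\end{corollary}

\begin{proof}
If $\gamma=1$, the groups are isomorphic. Otherwise choose an integer $q\geq2$ with $\gamma\notin q^{\Z}$, and integers $k_n$ with $|X_n|/q^{k_n}\to\beta\in[1,q]$. Let $I$ be an interval around $\beta$ with rational endpoints. The set $L=\N\cap\bigcup_kq^kI$ is decidable in polynomial time and contains almost all $|X_n|$. On the other hand, $|Y_n|/q^{k_n}\to\beta/\gamma\notin\beta q^\Z$. If $I$ is short and $\eps$ is small, the sentence of Theorem \ref{thm:np} holds in $\Sym(X)$ and fails in $\Sym(Y)$.
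\end{proof}

For the prefix $\forall\exists\forall$, a coarser statement will do.

\begin{proposition}\label{prp:coarse}
Let $L\subseteq\N$ be in {\rm NP}. There is a sentence $\Psi$ with prefix $\forall\exists\forall$ in the language of groups with the following property. Put $J_n=\N\cap[\,|X_n|^{1/2},|X_n|\,]$. Then $\Psi$ holds in $\Sym(X)$ if $J_n\subseteq L$ for almost all $n$, and it fails if $J_n\cap L=\emptyset$ for almost all $n$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prp:encode} to the set of triples with $2\leq\nu<k$, $M<k$ and $N(\nu,k)\in L$. Fix a prime $M\geq4^{2r+4}$, and let $\varphi$ be the formula given by Proposition \ref{prp:reduction}. Let $\Psi$ be
\[
\forall x\,\exists y\,\forall z\ \big((x^M=1\wedge x\neq1)\rightarrow\varphi(x,y,z)\big).
\]
Elements of order $M$ exist. So if $\Psi$ holds, there are $k_n$ with $N(\nu,k_n)\in L$ and $\lim N(\nu,k_n)/|X_n|\in(0,1/M]$. Then $N(\nu,k_n)\in J_n\cap L$ for almost all $n$.

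Now suppose that $J_n\subseteq L$ for almost all $n$, and let $x$ have order $M$. Represent $x$ by permutations of order $M$, and let $E_n'$ contain one point from each non-trivial cycle. Choose $k_n$ maximal with $N(\nu,k_n)\leq|E_n'|$, and choose $E_n\subseteq E_n'$ of size $N(\nu,k_n)$. Then $\mu(E)\geq2^{-\nu^2}\mu(E')>0$. Hence $|E_n|\in J_n\subseteq L$ for almost all $n$, and Proposition \ref{prp:reduction}(ii) provides $y$.
\end{proof}

\subsection{Separating the ultraproducts}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We build a slow clock from a Turing machine that enumerates $D$. Put $s_0=1$. Given $s_j$, let $s_{j+1}$ be the least $s$ such that within $s$ steps the machine lists some $n\in D$ with
\[
2^{2s_j}\leq n\leq2^{s/2}.
\]
Let $n_j$ be such an $n$. Both sequences are strictly increasing. Let $\cl(l)$ be the number of indices $j\geq1$ with $2^{s_j}\leq l$. To compute $\cl(l)$, it suffices to run the machine for $\log_2l$ steps. Hence the sets
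\[
L_{m,a}=\{l\in\N\mid\cl(l)\equiv a\bmod2^m\}
\]
are decidable in polynomial time. By construction, $\cl(l)=j$ whenever $n_j^{1/2}\leq l<n_j^2$.

For each $2$-adic integer $\xi$, choose a non-principal ultrafilter $\U_\xi$ that contains the decreasing infinite sets $\{n_j\mid j\equiv\xi\bmod2^m\}$, $m\in\N$. It is supported on $D$. Let $\Phi_{m,a}$ be the sentence of Theorem \ref{thm:np} for $L_{m,a}$ and $\eps=1/4$. Let $\Psi_{m,a}$ be the sentence of Proposition \ref{prp:coarse} for $L_{m,a}$.

For $\U_\xi$-almost all $n$, the integers in $[n^{1/2},n^2)$ all lie in $L_{m,a}$ if $\xi\equiv a\bmod2^m$, and all lie outside it otherwise. So each of $\Phi_{m,a}$ and $\Psi_{m,a}$ holds in $\Sym(\U_\xi)$ exactly when $\xi\equiv a\bmod2^m$. Distinct $2$-adic integers differ modulo some $2^m$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prefix}]
(i) By Lemma \ref{lem:types}, the set of types of the $k$-tuples that begin with a given element $g$ depends only on $\tp(g)$, and not on the ambient universal sofic group. If $Q_2=\dots=Q_k$, the same is therefore true of the value at $x_1=g$ of a formula $Q_2x_2\cdots Q_kx_k\,\varphi$ with $\varphi$ quantifier-free. Since the same types $\tp(g)$ occur in all universal sofic groups, the first claim follows.

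For two variables, we show by induction on formulas that the value at $(g,h)$ depends only on $\tp(g,h)$, and not on the ambient group. This is clear for atomic formulas and connectives. The quantifier step is Lemma \ref{lem:types} for pairs.

(ii) If $Q_2,\dots,Q_k$ are not all equal, the prefix contains one of
\[
\exists\exists\forall,\qquad\forall\exists\forall,\qquad\forall\forall\exists,\qquad\exists\forall\exists
\]
as a subsequence. The first two are covered in both logics by Theorem \ref{thm:main} and Lemma \ref{lem:transfer}. The last two follow by negation, which in continuous logic means passing from $\psi$ to $1-\psi$. The remaining quantifiers can bind dummy variables.
\end{proof}

\begin{remark}
In continuous logic, a single sentence distinguishes $2^{\aleph_0}$ universal sofic groups. By Theorem \ref{thm:prefix}, some sentence $\inf_x\inf_y\sup_z\psi$ diverges on the groups $(\Sym(n),d_n)$. Its values at $n$ and $n+1$ differ by an amount tending to $0$, because the corresponding ultraproducts are isometrically isomorphic along every non-principal ultrafilter. Its limit points therefore fill a non-degenerate interval.
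\end{remark}

\begin{remark}\label{rem:ce}
Theorem \ref{thm:main} can fail for the complement of a computably enumerable set. Let $D$ be the complement of a maximal set \cite{Fri58}. Then $D$ is infinite, and every computable set contains either finitely many or all but finitely many of its elements. Metric sentences with rational piecewise linear connectives are dense among all metric sentences, and their values on $\Sym(n)$ are computable rational numbers. So every metric sentence converges along $D$. The groups $\Sym(\U)$ with $D\in\U$ are thus elementarily equivalent as metric groups. By countable saturation they are back-and-forth equivalent, and hence also elementarily equivalent as abstract groups.
\end{remark}

\begin{remark}
Theorem \ref{thm:np} is only a lower bound for the expressive power of the prefix $\exists\exists\forall$. A permutation of $n$ points carries about $n\log n$ bits, whereas our witnesses store a number of bits polynomial in $\log n$. We do not know the exact class of sets $L$ for which the conclusion of that theorem holds.
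\end{remark}

\end{document}
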